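# Perturbing Dirac stars on both sides of the maximum mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac stars are static solitons of the Einstein-Dirac system. Numerical evolutions indicate that the ground state is stable up to its maximum mass and unstable beyond it. We prove a turning point theorem for the radial linearized equations that reaches into the strong-field regime. Provided $2m/r<1/2$, a ground state on the branch leading to the maximum mass has no growing mode $e^{\lambda t}$ with $|\mathrm{Im}\,\lambda|\le\omega/4$, where $\omega$ is the fermion frequency. A purely growing mode appears immediately after the maximum. The bound on $2m/r$ covers the whole numerically known stable branch. We also show that, in the absence of bifurcations, a star lying beyond $\ell$ extrema of the mass along the mass-frequency spiral has at least $\ell$ purely growing modes, however compact it is. Growing modes of higher frequency are not addressed.

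## I. Introduction

Two Dirac fields in a singlet state can be bound by their own gravity into a static, spherically symmetric configuration. These Dirac stars were found numerically by Finster, Smoller, and Yau [1]. Their existence near the Newtonian limit was proved by Stuart [2] and by Rota Nodari [3].

Other self-gravitating systems suggest that stability should change at the maximum mass. For boson stars this is seen in pulsation calculations [4] and in time evolutions [5]. The general turning point argument is due to Sorkin [6]. It has been made into a theorem about growing modes for gaseous stars [7], relativistic fluid stars [8], and recently relativistic liquid stars [9]. These proofs rely on an energy with only finitely many negative directions.

For Dirac stars, purely exponential perturbations were examined by a partly numerical method in [1]. Daka, Phan, and Kain [10] then evolved perturbed ground states. They identified a stable branch (S-branch) ending at the maximum mass, followed by an unstable branch (U-branch), the far part of which they could not evolve. Rigorous stability results for the Einstein-Dirac system concern flat space and black holes [11,12], and we know of none for the stars. The obstacle is that the Dirac energy has infinitely many directions of each sign.

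The closest rigorous work is on nonlinear Dirac equations in flat space. There it is known that eigenvalues can collide at zero at critical points of the charge [13], and that certain small solitary waves are spectrally stable [14]. For the one-dimensional Soler model, Aldunate et al. [15] exclude purely growing modes and low-frequency oscillatory ones.

In this work we prove that the onset of purely exponential growth for the ground state is exactly the maximum mass. We also exclude slowly oscillating instabilities on the S-branch and bound from below the number of growing modes along the U-branch. The main step is to reduce the linearized system to two Sturm-Liouville equations whose couplings have a definite sign. Positivity of Green's functions then replaces positivity of the energy. The count on the U-branch adapts the Jones-Grillakis instability argument [16], in its spectral flow form [17], to an indefinite energy.

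Section II lists the equations. Section III derives the bounds on static solutions that fix the sign of the couplings. Section IV states and proves the theorems, and Sec. V discusses their limitations.

## II. Einstein-Dirac

We set Newton's constant and the fermion mass to one. The metric is
$$ds^2=-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2,\qquad a^{-2}=1-2m/r,$$
with $m=0$ at the center and $\alpha\to1$ at infinity. We write $c=\alpha/a$ and $\sigma=\alpha a$, and a prime denotes $\partial_r$.

In terms of the radial functions $F,G$ of [10], let $\psi=\sqrt2\,(F,-iG)$. The evolution equations of [10] become
$$i\partial_t\psi=\mathcal H\psi,\qquad \mathcal H=\sqrt c\,J\partial_r\sqrt c+\alpha\Sigma,\qquad 
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \Sigma=\begin{pmatrix}1&1/r\\1/r&-1\end{pmatrix}.\tag{1}$$
With $U=\psi^\dagger\Sigma\psi$ and $K=\mathrm{Re}\,\psi^\dagger J\psi'$, the constraints are
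$$m'=4\pi r^2\rho=\frac Ua+\frac K{a^2},\qquad \frac{\alpha'}\alpha=\frac Kr+\frac{a^2-1}{2r}.\tag{2}$$
They imply
$$\frac{\sigma'}\sigma=\frac{aU+2K}r,\qquad \frac{c'}c=\frac{a^2-1-aU}r.\tag{3}$$
The ADM mass is $M=m(\infty)$, and the total charge is $Q=\int_0^\infty|\psi|^2dr$.

## III. Static solutions

A *Dirac star* is a nonzero solution $\psi=e^{-i\omega t}\psi_0$ with $0<\omega<1$ and real $\psi_0=(f,g)$, which is regular at the center and decays exponentially. It is a *ground state* if $f,g>0$ for $r>0$.

Write $\psi_0=\sqrt n\,(\cos\theta,\sin\theta)$ and define
$$\begin{gathered}x=1/r,\quad s=xn,\quad w=\omega/\alpha,\quad b=\tfrac12(a-1/a),\quad \Pi=cn,\\ C=\cos2\theta,\quad S=\sin2\theta,\quad V=C+xS,\quad W=xC-S.\end{gathered}\tag{4}$$
A dot denotes the proper-distance derivative $a^{-1}\partial_r$. Since $U=nV$ and $K=n\theta'$, the static equations are
$$\begin{gathered}\dot\theta=u\equiv w-V,\qquad \dot\Pi=2W\Pi,\qquad \dot w=-wA,\quad A\equiv su+bx,\\ \dot a=a(sw-bx),\qquad \dot s=s(2W-ax+sV).\end{gathered}\tag{5}$$
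We will also use $4\pi\rho=swx/a$, $m=br/a$, and
$$\dot V=2Wu-\frac{x^2S}a,\qquad \dot u=-wA-2Wu+\frac{x^2S}a,\qquad (rW)^{\boldsymbol\cdot}=-2rVu-\frac Sa.\tag{6}$$
At the center $\theta=(w_0-1)r/3+O(r^3)$, where $w_0=w(0)$. At infinity $C\to\omega$.

### A. Bounds for all ground states

**Lemma 1.** *Every ground state satisfies $A>0$, $w_0>1$, $w>C$ (equivalently $u>-xS$), and $4\pi\rho\le\frac34w^2$.*

*Proof.* Equations (5) and (6) give
$$(\Pi S)'=2\alpha n(wC-1),\qquad (r^2\alpha A)'=\alpha n(2w-C).\tag{7}$$
Since $\Pi S>0$, the first identity gives $\int_0^r\alpha n<\omega\int_0^r n$. The second then gives $r^2\alpha A>\omega\int_0^rn>0$. Thus $w$ decreases, and the first identity forces $w_0>1$.

At a zero of $w-C$ we have $u=-xS$, so $(w-C)^{\boldsymbol\cdot}=-wA+2Su<0$. After such a zero $u<-xS$ would hold forever and $\theta$ would tend to zero. This contradicts $C\to\omega$.

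For the last bound, let
$$R=\frac{4\pi\rho}{w^2}=\frac{sx}{aw}=\frac{\Pi x^2}{\omega},\qquad E=\frac1a-rW.$$
Then $\dot R=-2xER$ and $\dot E=2rVu+(S+bx-sw)/a$.

Where $E=0$ we have $1/a\le C$. There $V^2+W^2=1+x^2$ also gives $b/a=r^2(V^2-1)/2$. Using
$$xS/a-\tfrac12\le VC-\tfrac32C^2\le\tfrac16V^2,$$
we find at such a point
$$\frac{\dot E}r=2Vu+\frac{xS}a+\frac{V^2-1}2-Rw^2\le2Vw-\tfrac43V^2-Rw^2\le\left(\tfrac34-R\right)w^2.$$

Consider a maximal interval on which $R>3/4$. It is bounded, because $R\to0$. If $E\le0$ at one of its points, then $E<0$ on the rest of it, and $R$ cannot return to $3/4$. Hence $E>0$ and $R$ decreases on the interval, which must therefore start at the center with $R(0)>3/4$. But near the center
$$E=r^2\left[\tfrac29(w_0-1)(w_0+2)-\tfrac13R(0)w_0^2\right]+O(r^4).$$
This is negative, since $\frac29(w_0-1)(w_0+2)\le\frac14w_0^2$, and we have a contradiction. ∎

### B. Bounds for $2m/r\le1/2$

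The couplings in the pulsation equations will be proportional to $V$ and to
$$P=V\left(1-\frac{s^2}4\right)-\frac{sx}2(2rW-a),\qquad Z=2u(rW+a)+(a+b)C+3bxS.\tag{8}$$

**Lemma 2.** *If a ground state has $2m/r\le1/2$ everywhere, that is $a^2\le2$, then*
$$w/2<V<2w,\qquad P\ge V/4,\qquad Z>0.\tag{9}$$
*Moreover $C>0$, $sw\le3bx$, and $2uS<xC$.*

*Proof.* **Step 1: intervals where $u<0$.** At a point with $u=0$ and $\dot u\le0$, Eq. (6) gives
$$xS\le C\,\frac{a^2-1}{3-a^2}.$$
Since $\theta$ starts at $0$ and ends below $\pi/4$, applying this at a maximum of $\theta$ shows that $C>0$ everywhere. For $a^2\le2$ the same inequality implies $\tan2\theta\le4m$ at such a point.

Suppose $u(r)<0$, and let $r_1$ be the last zero of $u$ before $r$. It exists because $u(0)>0$. On $[r_1,r]$ the angle $\theta$ decreases and $m$ increases, so there
$$xS\le4mxC=2(1-a^{-2})C\le C.\tag{10}$$
In particular $-u<xS\le C<w$, which gives $V<2w$.

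**Step 2: $Z>0$ where $u<0$.** If $W\le0$, then $u>-xS$ and (10) give
$$Z>(a+b)C-(2a-3b)xS\ge C\,\frac{(2-a^2)(3-a^2)}{2a^3}\ge0.$$

Now let $W>0$. On $[r_1,r]$ we have $(\ln w^2r)^{\boldsymbol\cdot}\ge x(2-a^2)/a\ge0$. Therefore
$$w^2r\ge(C_1+x_1S_1)^2r_1\ge2\sin4\theta_1,$$
where the subscript refers to $r_1$. Also $\theta\le\theta_1$, and $\tan2\theta<x\le x_1\le\cot2\theta_1$. Hence $\sin4\theta\le\sin4\theta_1$, and so $w^2\ge4CxS$.

It follows that $\sqrt{-u}\le\sqrt C-\sqrt{xS}$. Adding $\sqrt{-u}<\sqrt{xS}$ gives $-u<C/4$. Since $a-\frac32b\le1$, we obtain
$$Z\ge2u\left(C+a-\tfrac32b\right)+C\ge C+4u>0.$$

**Step 3: the density decreases.** We have
$$(\ln\rho)^{\boldsymbol\cdot}=-2xE-2A=-2su-2S-x(a+1/a-2C).$$
This is negative if $E\ge0$ or $u\ge0$, so suppose that $E<0$ and $u<0$.

From $w>C\ge xS$ we get $-uw\le CxS$, and thus $-su\le RaCS\le\frac34aS$. From $E<0$ we get $rS<1-1/a$, and thus $x(a+1/a-2)>(a-1)S$. Hence $(\ln\rho)^{\boldsymbol\cdot}<(a/2-1)S<0$ in this case too.

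Consequently $4\pi r^3\rho\le3m$, which is $sw\le3bx$. Lemma 1 gives $sx\le\frac34aw$, and multiplying the two bounds gives
$$s^2\le\tfrac98(a^2-1).\tag{11}$$

**Step 4: $Z>0$ where $u\ge0$.** At a zero of $2uS-xC$, Eq. (6) and $sw\le3bx$ give
$$(2uS-xC)^{\boldsymbol\cdot}\ge2xSC(1-b)+x^2\left[2S^2\left(\tfrac1a-b\right)+C\left(1+\tfrac1a-4b-2C+\tfrac{C^2}{S^2}\right)\right].$$
We have $2(1/a-b)\ge2^{-1/2}$, $1/a-4b\ge-2^{-1/2}$, and $C^2/S^2\ge2C-S^2$. The bracket is therefore at least
$$S^2(2^{-1/2}-C)+C(1-2^{-1/2}).$$
This is clearly positive if $C\le2^{-1/2}$. It is also positive otherwise, because then $S^2<C$.

So if $2uS-xC$ ever vanished, it would stay positive afterwards. Then $\dot C<-xC$ would force $C\to0$, which is false. Thus $2uS<xC$ everywhere, and $Z\ge C-2urS>0$ where $u\ge0$.

**Step 5: $w<2V$.** We claim that $2rW\cdot u/V<1$ wherever $u>0$. At the center this product equals $2(w_0-1)/(2w_0+1)<1$. At a first point where it reaches $1$ with $u>0$, both factors would be strictly decreasing, since $(rW)^{\boldsymbol\cdot}<0$ and
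$$(\ln w/V)^{\boldsymbol\cdot}=-A-\frac{xV-x^2S/a}{V}<0.$$
This is impossible, which proves the claim.

If $rW\ge1/2$, the claim gives $u<V$. If $rW\le1/2$, Step 4 and the identity $rSV=1-CrW$ give $u<C/(2rS)\le V$. In both cases $w<2V$.

**Step 6: $P\ge V/4$.** If $2rW\le a$, this follows from (11). Otherwise Step 5 and $rW\le1$ give
$$\frac wV(2rW-a)\le\left(1+\frac1{2rW}\right)(2rW-a)\le\tfrac32(2-a).$$
Using (11) and $sx\le\frac34aw$, we conclude that
$$\frac PV\ge1-\tfrac9{32}(a^2-1)-\tfrac9{16}a(2-a)=\frac{9(2-a)^2+5}{32}\ge\frac14.\qquad∎$$

## IV. Dynamic solutions

We first summarize the results. A *growing mode* is a nonzero solution of the linearized equations (15) below with $\mathrm{Re}\,\lambda>0$. It is *purely growing* if $\lambda$ is real. We write $N$ for the number of linearly independent purely growing modes.

A *family* is a curve of Dirac stars, with parameter $\tau$ in an open interval, that has the following properties:

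- $\omega$, $\alpha(0)$, and $f'(0)$ are $C^1$ functions of $\tau$.
- $\psi_0$ is $C^1$ in $H^1_0(0,\infty)$, with $\partial_\tau\psi_0\ne0$.
- The exponential decay of $\psi_0$ is locally uniform in $\tau$.
- The zeros of $M_\tau=dM/d\tau$ are isolated.

A family has a *dilute end* at $\tau=0$ if $\alpha(0)\to1$, $\rho(0)\to0$, and $\max_r 2m/r\to0$ as $\tau\to0$. It is *regular* if every solution of the linearized static equations is a multiple of its tangent. This is the usual condition that excludes bifurcation points.

**Theorem 1.** *Consider a family of ground states with a dilute end. Suppose that $M_\tau\ge0$ and $2m/r<1/2$ for $0<\tau\le\tau_C$.*

*(a) No star with $\tau\le\tau_C$ has a growing mode with $|\mathrm{Im}\,\lambda|\le\omega/4$. In particular $N=0$ for these stars.*

*(b) If $M$ has a local maximum at $\tau_C$, every star with $\tau>\tau_C$ sufficiently close to $\tau_C$ has a purely growing mode.*

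*Regularity is not assumed. It holds automatically up to and slightly beyond $\tau_C$.*

**Theorem 2.** *Consider a regular family of Dirac stars, with any number of nodes and any compactness. Let $M_\tau\neq0$ at $\tau_0<\tau_1$. Count each extremum of $M$ between them as $+1$ if $M_\tau\omega_\tau$ changes from negative to positive there, and as $-1$ otherwise. If $\ell$ is the total, then*
$$N(\tau_0)+N(\tau_1)\ge|\ell|.$$

The compactness hypothesis can be compared with the numerical solutions of [10]. There the peak of $a$ grows along the S-branch. At the critical solution it lies at $r=3.579$, with $M=0.709$ and $\omega=0.830$. Hence $2m/r<0.40$ on the entire S-branch, and the excluded window contains $|\mathrm{Im}\,\lambda|\le0.2$.

On a spiral such as that in Fig. 1(a) of [10], all extrema of $M$ count with the same sign. Taking $\tau_0$ on the S-branch then gives $N\ge1$ between the first and second extrema, $N\ge2$ between the second and third, and so on. This includes the part of the U-branch that was not evolved in [10].

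### A. Pulsation equations

Let $\psi=e^{-i\omega t}(\psi_0+\psi_1+i\psi_2)$, where $\psi_1,\psi_2$ are small and real. With $\psi_0^\perp=(-g,f)$, write
$$\psi_1=\xi\psi_0+\varphi\psi_0^\perp,\qquad\psi_2=\eta\psi_0+\chi\psi_0^\perp,\qquad y=2\int_0^rn\xi\,dr.$$
Thus $\varphi=\delta\theta$, and $y$ is the perturbation of the charge inside radius $r$.

Only $\psi_1$ enters the linearized constraints. We have $\delta U=2n(V\xi+W\varphi)$ and $\delta K=2n\theta'\xi+n\varphi'$. Equations (2), (3), and (5) give
$$(\sigma\,\delta m)'=\alpha\,\delta U+c\,\delta K=(\omega y+\Pi\varphi)'.$$
At infinity this yields $\delta M=\omega\,\delta Q$. For $\nu=\delta a/a$ and $\beta=\delta c/c$ we obtain
$$\nu=\frac{\omega y+\Pi\varphi}{rc},\qquad\beta'=a(2ax-sV)\nu-ax\,\delta U,\qquad\beta(\infty)=0.\tag{12}$$

Let $L_-=\mathcal H-\omega$ and $L_+=L_-+\mathcal G$, where $\mathcal G\psi_1=(\delta\mathcal H)\psi_0$. From $\Sigma\psi_0=V\psi_0+W\psi_0^\perp$ and $\Sigma\psi_0^\perp=W\psi_0-V\psi_0^\perp$ we find
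$$L_-\psi_1=\frac{(\Pi\varphi)'}n\,\psi_0-(c\xi'+2\alpha V\varphi)\,\psi_0^\perp,\tag{13}$$
$$\mathcal G\psi_1=(\omega\beta+\alpha V\nu)\,\psi_0+\left(\alpha W\nu-\tfrac12c\beta'\right)\psi_0^\perp.\tag{14}$$
After complexification, perturbations proportional to $e^{\lambda t}$ satisfy
$$\lambda\psi_1=L_-\psi_2,\qquad\lambda\psi_2=-L_+\psi_1,\qquad\psi_1,\psi_2\in H^1_0(0,\infty).\tag{15}$$
In components,
$$\begin{aligned}\lambda\xi&=(\Pi\chi)'/n,&-\lambda\eta&=(\Pi\varphi)'/n+\omega\beta+\alpha V\nu,\\ \lambda\varphi&=-c\eta'-2\alpha V\chi,&\lambda\chi&=c\xi'+2\alpha V\varphi-\alpha W\nu+\tfrac12c\beta'.\end{aligned}\tag{16}$$

We now eliminate $\eta$, $\chi$, and the metric. Define
$$z=\lambda^2,\qquad k=\exp\left(-\int_0^rasV\,dr\right),\qquad\Phi=\frac{\Pi\varphi}{k},\qquad\Gamma=ax-W-\tfrac12sV.$$
The equation for $\xi$ integrates to $\lambda y=2\Pi\chi$. We insert this and (12) in the equation for $\chi$. Since $P=V+\frac12s(\Gamma-W)$, the result is
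$$\frac{zy}{2\Pi}=\frac ck\left(\frac{ky'}{2n}\right)'+2\alpha P\varphi+\omega ax\Gamma y.$$

Next we multiply the equation for $\varphi$ by $\lambda$ and use the equation for $\eta$:
$$z\varphi+\frac{z\alpha Vy}\Pi=c\left(\frac{k\Phi'}n+\omega axVy\right)'+c\,\omega\beta'=c\left(\frac{k\Phi'}n\right)'+2\omega\alpha s\Gamma\varphi+c\,\omega a^2x^2Zy.$$
The terms in $y'$ cancel. In the last step we used $(axV)'+wa^2x(2ax-sV)=a^2x^2Z$, which follows from (5) and (6).

The same differential operator appears in both equations, namely
$$B=B_0-\gamma,\qquad B_0y=-\frac{c^2n}k\left(\frac{ky'}n\right)',\qquad\gamma=2\omega\alpha s\Gamma.$$
The pulsation equations are therefore
$$(B+z)y=p\,\Phi,\qquad(B+z)\Phi=(\zeta-zq)\,y,\tag{17}$$
$$p=4\alpha Pk,\qquad q=\frac{\alpha V}k,\qquad\zeta=\frac{\omega\alpha^2sxZ}k.$$

A *static perturbation* is a solution $(\psi_1,\delta\omega)\in H_0^1\times\mathbb R$ of $L_+\psi_1=\delta\omega\,\psi_0$. The tangent to a family is an example. It obeys the right-hand pair in (16), with $\lambda\chi$ replaced by $0$ and $-\lambda\eta$ by the constant $\delta\omega$. Hence it satisfies (17) with $z=0$ and $y(\infty)=\delta Q$.

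### B. Perturbations of S-branch solutions

In this subsection the star is a ground state with $a^2\le2$. By Lemma 2,
$$p,\,q,\,\zeta>0,\qquad pq=4\alpha^2PV>\omega^2/4.\tag{18}$$

Let $X=L^2(k\,dr/c^2n)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Appendix A shows that $B$ is self-adjoint on its maximal domain in $X$ and has positive essential spectrum. It also shows that $p$, $1/p$, $q$, and $\zeta$ are bounded.

If $B>0$, its Green's function is strictly positive, as for any positive Sturm-Liouville operator. Then
$$\mathcal K=\zeta^{1/2}B^{-1}p\,B^{-1}\zeta^{1/2}$$
is compact and self-adjoint, with a positive kernel. By the Perron-Frobenius theorem [18], its largest eigenvalue $\Lambda_1$ is simple and has a normalized eigenfunction $Y_1>0$. We denote the next eigenvalue by $\Lambda_2<\Lambda_1$.

**Lemma 3.** *If $B>0$ and $\Lambda_1\le1$, every growing mode has $|\mathrm{Im}\,\lambda|>\omega/4$.*

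*Proof.* For a mode, $y=2\Pi\chi/\lambda$ and $\Phi$ lie in $X$, because $\psi_1,\psi_2\in L^2$. By (17) they lie in the domain of $B$. Also $y\ne0$, since otherwise (16) and (17) make the whole mode vanish.

Define a quadratic polynomial with real coefficients,
$$T(t)=\|p^{-1/2}(B+t)y\|^2+t\,(qy,y)-(\zeta y,y)\qquad(t\in\mathbb R).$$
Its leading coefficient is $T_2=\|p^{-1/2}y\|^2$. Pairing the second equation in (17) with $y$, and using the first, shows that $z$ is a root of this polynomial.

For $t\ge0$, the resolvent identity shows that the kernel of $(B+t)^{-1}$ lies between $0$ and the kernel of $B^{-1}$. Hence $\|\zeta^{1/2}(B+t)^{-1}p^{1/2}\|\le\Lambda_1^{1/2}\le1$. This means that $(\zeta y,y)\le\|p^{-1/2}(B+t)y\|^2$. With (18) we obtain
$$T(t)\ge t\,(qy,y)>\tfrac14\omega^2\,t\,T_2\qquad(t>0).\tag{19}$$

So $z$ is not positive. Since $\mathrm{Re}\,\lambda>0$, it is then not real, and $T(t)=T_2|t-z|^2$. At $t=|\lambda|^2$ we have $|t-z|^2=4t(\mathrm{Im}\,\lambda)^2$. Inserting this in (19) gives $(\mathrm{Im}\,\lambda)^2>\omega^2/16$. ∎

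The next lemma links $\Lambda_1$ to the static solutions.

**Lemma 4.** *Let $B>0$. There is a function $h>0$ such that every static perturbation satisfies*
$$(1-\Lambda_1)\,(\zeta^{1/2}y,Y_1)=\delta Q\,(\zeta^{1/2}h,Y_1).\tag{20}$$
*If in addition $\Lambda_2<1$, then $(\zeta^{1/2}y,Y_1)\ne0$ for every nonzero static perturbation. In particular these perturbations span at most one dimension.*

*Proof.* Let $I(r)=\int_0^r(n/k)\,dr$ and $h_0=I/I(\infty)$, and put $h=h_0+B^{-1}(\gamma h_0)$. Then $h$ solves the differential equation $Bh=0$, is regular at the center, and tends to $1$. It has no zero because $B>0$, so it is positive.

At large $r$ we have $y-\delta Q=-2\int_r^\infty\psi_0\cdot\psi_1\,dr$, and $n'/n$ is bounded above by a negative constant. Hence $y-\delta Q\,h\in X$. Also $\Phi\in X$ and $\zeta^{1/2}y\in X$. Equation (17) at $z=0$ now gives $\Phi=B^{-1}\zeta y$ and $y=\delta Q\,h+B^{-1}p\Phi$. For $Y=\zeta^{1/2}y$ this reads
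$$Y=\delta Q\,\zeta^{1/2}h+\mathcal KY.$$
Pairing with $Y_1$ proves (20).

If $(Y,Y_1)=0$, then (20) gives $\delta Q=0$, so $Y=\mathcal KY$ with $Y\perp Y_1$. When $\Lambda_2<1$ this forces $Y=0$, and the perturbation vanishes. ∎

We need two further facts, which are proved in the appendices.

**Lemma 5.** *Along a family of ground states with $a^2\le2$, the condition $B>0$ is open. Where it holds, $\Lambda_1$, $\Lambda_2$, and the value of $(\zeta^{1/2}y,Y_1)$ for the tangent are continuous. The combined condition "$B>0$ and $\Lambda_1\le1$" is closed.*

**Lemma 6.** *Near a dilute end, $B>0$ and $\Lambda_1<1$. Moreover $M\to0$ at that end.*

*Proof of Theorem 1(a).* Let $(0,\tau_*)$ be the largest interval on which $2m/r<1/2$, $B>0$, and $\Lambda_2<1$. It is not empty, by Lemma 6. By Lemma 4 the family is regular on this interval. By Lemmas 4 and 5, the value of $(\zeta^{1/2}y,Y_1)$ for the tangent has a constant sign there.

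Recall that $M_\tau=\omega Q_\tau$. Near the dilute end $\Lambda_1<1$, so (20) gives $M_\tau\ne0$. Since $M>0$ and $M\to0$, we must have $M_\tau>0$ there. This fixes the constant sign, and (20) yields
$$\operatorname{sign}(1-\Lambda_1)=\operatorname{sign}M_\tau\qquad(0<\tau<\tau_*).\tag{21}$$

Suppose that $\tau_*\le\tau_C$. Then $\Lambda_1\le1$ on $(0,\tau_*)$. By Lemma 5, $B>0$ and $\Lambda_2<\Lambda_1\le1$ at $\tau_*$. The conditions defining the interval would then persist beyond $\tau_*$, a contradiction.

Thus $\tau_*>\tau_C$, and $\Lambda_1\le1$ for all $\tau\le\tau_C$. Lemma 3 completes the proof. ∎

### C. Perturbations of U-branch solutions

Here no sign information is assumed, and we work directly with (15) on real $L^2(0,\infty)$, with inner product $\langle\cdot,\cdot\rangle$. Appendix A shows that $L_\pm$ are self-adjoint and Fredholm on $H^1_0$. It also shows that $\mathcal G$ is bounded and relatively compact, and that $\ker L_-$ is spanned by $\psi_0$.

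We use the spectral flow of a continuous path of self-adjoint Fredholm operators with a common domain. It is the net number of eigenvalues that cross zero upward. It is additive and homotopy invariant, so it vanishes around the boundary of a rectangle of such operators [19]. If the kernel is nontrivial at only finitely many points of a path, the sum of the kernel dimensions bounds the absolute value of the flow.

*Proof of Theorem 2.* Let $\pi_0$ be the orthogonal projection onto $\psi_0$. For real $\lambda\ge0$, define an operator on $L^2\oplus\mathbb R\oplus L^2$ by
$$\mathcal S(\lambda,\tau)\begin{pmatrix}\psi_1\\ \varpi\\ \psi_2\end{pmatrix}=\begin{pmatrix}L_+\psi_1+\varpi\psi_0+\lambda(1-\pi_0)\psi_2\\ \langle\psi_0,\psi_1\rangle\\ \lambda(1-\pi_0)\psi_1-(L_-+\pi_0)\psi_2\end{pmatrix}.$$
It is self-adjoint and continuous in $(\lambda,\tau)$. It is Fredholm, because up to relatively compact terms it is the block operator $\begin{pmatrix}L_-&\lambda\\ \lambda&-L_-\end{pmatrix}$, whose square is $L_-^2+\lambda^2$.

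For $\lambda>0$, an element of the kernel has $\pi_0\psi_1=\pi_0\psi_2=0$, and $(\psi_1,\psi_2+\varpi\psi_0/\lambda)$ solves (15). Every solution of (15) arises in this way exactly once. There are no solutions for $\lambda>\|\mathcal G\|$, since (15) with $\mathcal G=0$ is the eigenvalue problem of a skew-adjoint operator.

At $\lambda=0$, the operator splits into the invertible part $-(L_-+\pi_0)$ and
$$\mathcal L(\psi_1,\varpi)=\left(L_+\psi_1+\varpi\psi_0,\ \langle\psi_0,\psi_1\rangle\right).$$
The tangent vector $e=(\partial_\tau\psi_0,-\omega_\tau)$ satisfies $\mathcal Le=(0,Q_\tau/2)$. By regularity, $\mathcal L$ is invertible where $Q_\tau\ne0$, and its kernel is spanned by $e$ where $Q_\tau=0$.

At a point of the second kind, $\omega_\tau\ne0$. Otherwise $(0,1)$ would be orthogonal to the kernel and would lie in the range of $\mathcal L$. That would give a static perturbation with $\delta Q\ne0$, contradicting regularity.

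Near such a point, let $\epsilon(\tau)$ be the small eigenvalue of $\mathcal L$. Choose a continuous eigenvector $\hat e=(\hat\psi,\hat\varpi)$ that equals $e$ at the point. Then
$$\epsilon\,\langle\hat e,e\rangle=\langle\hat e,\mathcal Le\rangle=\tfrac12\hat\varpi\,Q_\tau.$$
So $\epsilon$ has the sign of $-\omega_\tau M_\tau$. The spectral flow of $\mathcal L$ from $\tau_0$ to $\tau_1$ is therefore $-\ell$.

Now take the rectangle $[0,\lambda_{\max}]\times[\tau_0,\tau_1]$, with $\lambda_{\max}>\max_\tau\|\mathcal G\|$. The side $\lambda=\lambda_{\max}$ carries no flow, and the side $\lambda=0$ carries $-\ell$. Each side $\tau=\tau_j$ carries at most $N(\tau_j)$ in absolute value. The total vanishes, so $|\ell|\le N(\tau_0)+N(\tau_1)$. ∎

*Proof of Theorem 1(b).* The family is regular on $(0,\tau_*)$, and $\tau_*>\tau_C$. Take $\tau_0<\tau_C<\tau_1$ so close that $\tau_C$ is the only critical point of $M$ in $[\tau_0,\tau_1]$. Then $|\ell|=1$, while $N(\tau_0)=0$ by part (a). Theorem 2 gives $N(\tau_1)\ge1$. ∎

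## V. Conclusion

The division of ground-state Dirac stars into an S-branch and a U-branch was previously based on numerical evidence. We have proved that, for $2m/r<1/2$, the maximum mass is exactly where purely growing radial modes first appear. Before that point there is also no growing mode of frequency at most $\omega/4$. Further along a regular branch, the winding of the mass-frequency curve forces additional growing modes.

These results have limits.

- They concern the linearized equations in spherical symmetry, so they do not establish the nonlinear migration or collapse seen in [10].
- Theorem 1(a) is not a proof of full linear stability. The Dirac field has negative-energy modes with frequency of the order of the fermion mass, and we make no claim about growing modes with $|\mathrm{Im}\,\lambda|>\omega/4$.
- The shape of the static curve is an input. The evidence that it has a maximum with $2m/r<1/2$, and that it continues as a regular spiral, remains numerical.

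## Appendix A: Properties of the operators

**The operators $L_\pm$.** Since $a=1+O(r^2)$, the operator $\mathcal H$ differs by a bounded term from the free radial Dirac operator multiplied on both sides by $\sqrt c$. It is therefore self-adjoint on $H^1_0$. Its coefficients tend to their flat values, so its essential spectrum is $(-\infty,-1]\cup[1,\infty)$. Its eigenvalues are simple, because only one solution is square integrable at the center.

In (12) and (14), separate the terms that are pointwise in $\psi_1$ from those that contain an integral of $\psi_1$. We have $|\psi_0|\le\text{const}\cdot re^{-\kappa r}$ for some $\kappa>0$, and $|V|,|W|\le1+x$. The pointwise terms are therefore multiplication by a bounded, exponentially decaying matrix.

By the Cauchy-Schwarz inequality, the integral parts of $\nu$, $\beta'$, and $\beta$ are $O(r^{1/2})$, $O(r^{-1/2})$, and $O(r^{-1/2})$ at the center, and bounded at infinity, in each case times $\|\psi_1\|_{L^2}$. They thus contribute a Hilbert-Schmidt operator. So $\mathcal G$ is bounded and relatively compact. By dominated convergence it is norm continuous along a family.

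For a second perturbation, marked with a tilde, integration by parts and (12) give
$$\langle\tilde\psi_1,\mathcal G\psi_1\rangle=\frac12\int_0^\infty\alpha\left[\nu\,\delta\tilde U+\tilde\nu\,\delta U-r(2ax-sV)\nu\tilde\nu\right]dr.$$
This shows that $\mathcal G$ is symmetric.

**The operator $B$.** Consider a ground state with $a^2\le2$. By Lemmas 1 and 2, the functions $s$, $sx$, $u$, $urS$, $V$, $P$, and $Z$ are bounded in terms of $w_0$. The functions $c$ and $k$ lie between positive constants. Hence $p$, $1/p$, and $q$ are bounded, and
$$|\gamma|\le\text{const}\cdot n(x^2+x),\qquad\zeta\le\text{const}\cdot nx^2.\tag{A1}$$
Moreover $sV\le2sw\le3x$, so (5) gives
$$n'/n\le a(5x-2S).\tag{A2}$$
For large $r$, the inequalities $S^2\ge1-C>1-w$ bound $S$ from below. So there are $r_0,\kappa>0$ such that $n$ is comparable to $r^2$ for $r\le r_0$, and $n'/n\le-2\kappa$ for $r\ge r_0$. These constants are locally uniform along a family.

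Constants solve $B_0y=0$ and fail to lie in $X$ at either end. Thus $B_0$ is in the limit point case at both ends, and it is self-adjoint on its maximal domain. Its Green's function is
$$I(r_<)\,\frac{I(\infty)-I(r_>)}{I(\infty)}.$$
Map $X$ unitarily onto $L^2(dr)$ by multiplying with $(k/c^2n)^{1/2}$. The bounds on $n$ show that the kernel of $B_0^{-1}$ is then at most $\text{const}\cdot e^{-\kappa|r-r'|}$.

Therefore $B_0$ is positive with a bounded inverse. By (A1), $\gamma B_0^{-1}$ and $\zeta^{1/2}B_0^{-1}$ are Hilbert-Schmidt. In particular, $B$ has the same domain and the same essential spectrum as $B_0$.

**Proof of Lemma 5.** By dominated convergence, these two Hilbert-Schmidt operators are norm continuous on $L^2(dr)$ along a family. The spectrum of $\gamma B_0^{-1}$ is real, and $B>0$ holds exactly when the top of that spectrum is below $1$. This is an open condition. Where it holds,
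$$\zeta^{1/2}B^{-1}p^{1/2}=\zeta^{1/2}B_0^{-1}\,(1-\gamma B_0^{-1})^{-1}p^{1/2}$$
is norm continuous, because the first factor is compact and $p$ is uniformly bounded and pointwise continuous in $\tau$. Hence $\Lambda_1$, $\Lambda_2$, and $Y_1$ are continuous. The image of $\zeta^{1/2}y$ in $L^2(dr)$ is dominated by a multiple of $\min(1,1/r)$, so it is continuous too.

When $B>0$, the inequality $\Lambda_1\le1$ is equivalent to
$$\|\zeta^{1/2}B_0^{-1}v\|\le\|p^{-1/2}(1-\gamma B_0^{-1})v\|\qquad\text{for all }v.$$
This passes to limits, and it excludes the eigenvalue $1$ of $\gamma B_0^{-1}$. So in a limit the top of the spectrum stays below $1$, and $\Lambda_1\le1$ still holds. ∎

## Appendix B: The dilute limit

We prove Lemma 6. It suffices to show that every sequence $\tau\to0$ has a subsequence along which the conclusions hold.

Since $1<w_0<1/\alpha(0)$ and $4\pi\rho(0)=w_0f'(0)^2$, the number $\varepsilon^2=\max\{w_0-1,f'(0)\}$ tends to zero. Also $\omega\to1$, and $a,\alpha\to1$ uniformly. Rescale by
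$$r=\hat r/\varepsilon,\quad\sqrt c\,f=\varepsilon\hat f,\quad\sqrt c\,g=\varepsilon^2\hat g,\quad m=\varepsilon\hat m,\quad w=1+\varepsilon^2\hat v.$$
Along a subsequence the central data converge, with $\max\{\hat v(0),\hat f'(0)\}=1$. By continuous dependence for the regular initial value problem, the rescaled solutions converge locally uniformly. Dropping hats, the limit solves
$$f'=\frac fr-2g,\qquad g'=-\frac gr+vf,\qquad m'=f^2,\qquad v'=-\frac m{r^2}.$$
In particular $f''=-2vf$. Since $f,g\ge0$, the ratio $f/r$ is nonincreasing, so the limit exists for all $r$.

If $f'(0)=0$, then $v\equiv1$. The spinors, divided by their central slopes, would converge to a solution of $f''=-2f$, which changes sign. Thus $f'(0)>0$ and $f>0$.

If $v\ge0$ everywhere, then $v\ge m(1)/r$ for $r\ge1$, and $f$ would again oscillate. Thus $v<0$ at some radius. Beyond that radius, monotonicity of $w$ and $S^2>1-w$ give $S\ge\text{const}\cdot\varepsilon$ along the sequence. By (A2), the bounds on $n$ in Appendix A then hold uniformly in the rescaled variables.

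It follows that $M=O(\varepsilon)$ and that $k\to1$ uniformly. By (A1), $\gamma/\varepsilon^2\to0$ under a fixed bounded, exponentially decaying majorant. Furthermore $P,Z\to1$ pointwise and boundedly.

The rescaling $B\mapsto B/\varepsilon^2$, $\zeta\mapsto\zeta/\varepsilon^4$ does not change $\Lambda_1$. The argument of Appendix A therefore shows that $B>0$ eventually, and that $\Lambda_1$ converges to its value for the Newtonian data
$$By=-n\,(y'/n)',\qquad p=4,\qquad\zeta=n/r^2,\qquad n=f^2.$$

It remains to show that this value is below $1$. The ratio $\vartheta=g/f\ge0$ satisfies
$$n'=(2/r-4\vartheta)n,\qquad\vartheta'=v+2\vartheta^2-2\vartheta/r.$$
It is bounded, because $v$ is bounded and a large $\vartheta$ would blow up at a finite radius.

The scaling symmetry of the Newtonian equations suggests taking
$$y=m+rn,\qquad\Phi=n\,(r\vartheta)'.$$
Direct differentiation gives $Bm=0$, $B(rn)=4\Phi$, and $\Phi'/n=2v-m/r$. The last identity gives $B\Phi=ny/r^2$. Both $rn$ and $\Phi$ lie in $X$.

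The derivation of (20) therefore applies, with $\delta Q\,h=m$, and yields
$$(1-\Lambda_1)\,(\zeta^{1/2}y,Y_1)=(\zeta^{1/2}m,Y_1).$$
Both inner products are positive, so $\Lambda_1<1$. ∎
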